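\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\sll}{\mathfrak{sl}_2(\C)}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hE}{\widehat{E}_K}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mh}{\mathsf{h}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\TA}{\Delta_{E_K,\alpha\otimes\rho}}

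\begin{document}

\title[Reidemeister torsion of double branched covers]{A short proof of
Yamaguchi's formula for the Reidemeister torsion of double branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamaguchi's extension of Fox's formula computes the abelian Reidemeister
torsion of a double branched cover from a twisted Alexander polynomial and a
rational function on the character variety. We give a short proof under the
same hypotheses, and we determine the sign. Both factors are governed by one
number, the ratio of the longitude to the meridian in a homology group with
rank one coefficients. As an application, we compute this number for all
two--bridge knots and deduce that they satisfy the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a twisted version of Fox's formula. For the
double cover $\Sigma_2$ of $S^3$ branched along a knot $K$, the classical
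formula reads
\[
|H_1(\Sigma_2;\Z)|=|\Delta_K(-1)|.
\]
Its left hand side is a Reidemeister torsion of $\Sigma_2$ for the trivial
representation, a point of view developed by J.~Porti~\cite{Porti04}.
Y.~Yamaguchi~\cite{Y} found the counterpart for a non--trivial homomorphism
$\xi\colon\pi_1(\Sigma_2)\to\C^*$. Two irreducible metabelian
$\SL$-representations $\rho$ and $\rho'$ of the knot group are attached to
$\xi$. If $H_*(\Sigma_2;\C_\xi)=0$ and $\rho'$ is longitude--regular, his
theorem states that
\begin{equation}\label{eq:intro}
|\Tor(\Sigma_2;\xi)|^2=\pm P(1)^2\,F(\chi_{\rho'}),
\end{equation}
where, with $i=\sqrt{-1}$,
\begin{equation}\label{eq:PF}
P(1)=\lim_{t\to1}\frac{\TA(it)}{t^2-1},
\qquad
F=\frac{I_\lambda^2-4}{I_{\hmu}^2-4}
\left(\frac{dI_{\hmu}}{dI_\lambda}\right)^2 .
\end{equation}
Here $\TA$ is the twisted Alexander polynomial, and $I_\lambda$, $I_{\hmu}$ are
the trace functions of the longitude and of the squared meridian.

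The proof in \cite{Y}, the only earlier one we know, computes the torsions of
non--acyclic complexes with coefficients in $\sll$ along a Mayer--Vietoris
sequence. It then calls on the derivative formula of \cite{Y08}, the covering
formula of \cite{DY}, the factorization theorems of \cite{Y13}, Porti's
change of curve formula \cite[Proposition~4.7]{Porti97}, and Fox's formula
itself. Our purpose is to prove \eqref{eq:intro} without any of these, using
only the definition of torsion for acyclic complexes.

The argument has three steps. First, in the $\xi$-twisted homology of the
double cover of the knot exterior, the longitude is a multiple of the meridian:
$\lambda=\kappa\,\hmu$. Second, $\Tor(\Sigma_2;\xi)$ and $P(1)$ are, up to
factors of modulus one, the same determinant with one column equal to $\hmu$
and to $\lambda$ respectively. This gives
\[
P(1)^2=\kappa^2\,|\Tor(\Sigma_2;\xi)|^2 .
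\]
Third, the derivative of a deformation of $\rho'$ is a cocycle, so its values
on $\lambda$ and $\hmu$ are also in the ratio $\kappa$. Expanding the two
traces gives
\[
F(\chi_{\rho'})=\kappa^{-2}.
\]
The product of these equalities is \eqref{eq:intro}, with the plus sign
(Theorem~\ref{thm:main}). Besides the invariance of torsion, the only
substantial input is the standard fact that $\chi_{\rho'}$ is a smooth point of
a curve of characters. This fact is already needed to give a meaning to
$F(\chi_{\rho'})$.

The ideas have clear antecedents. The number $\kappa$ is the analogue, for the
branch knot in $\Sigma_2$, of the \emph{slope} of A.~Degtyarev, V.~Florens and
A.~Lecuona~\cite{DFL}. They express the slope of a link in an integral homology
sphere as a ratio of Conway potentials, and our second step is a statement of
the same kind. The factor $t^2-1$ comes from the boundary torus, as it does in
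\cite{Y08,Y}. The third step proves directly a special case of the relation
between slopes and trace functions, due to Porti~\cite{Porti97} and developed
by L.~B\'enard, V.~Florens and A.~Rodau~\cite{BFR}. What we add is that one
slope with rank one coefficients accounts for both factors of
\eqref{eq:intro}, so that no torsion with adjoint coefficients has to be
computed.

Section~\ref{sec:prelim} fixes conventions and states the facts that we quote.
Section~\ref{sec:main} contains the whole proof. In Section~\ref{sec:app} we
write $\kappa$ for a two--bridge knot as a sum of roots of unity, and we verify
the hypotheses of the theorem by reducing this sum modulo $2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Torsion for chain complexes}
Let $C_*$ be a finite complex of finite dimensional vector spaces, each with a
given basis. Determinants of families of vectors are taken in these bases. We
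call families $\bb^n\subset C_n$ \emph{admissible} if
$(\partial\bb^{n+1},\bb^n)$ is a basis of $C_n$ for every $n$. Such families
exist if and only if $C_*$ is acyclic. In that case the \emph{torsion}
\begin{equation}\label{eq:tor}
\Tor(C_*)=\prod_n\det(\partial\bb^{n+1},\bb^n)^{(-1)^{n+1}}
\end{equation}
does not depend on them; see \cite{Turaev}.

\subsection{Reidemeister torsion and the twisted Alexander polynomial}
Let $W$ be a finite connected CW--complex and let
$\phi\colon\pi_1(W)\to\mathrm{GL}_d(\mathbb{F})$ be a representation, acting
on row vectors from the right. We put
\[
C_*(W;\phi)=\mathbb{F}^d\otimes_{\Z[\pi_1(W)]}C_*(\widetilde W),
\qquad v\otimes\gamma c=v\phi(\gamma)\otimes c .
\]
The standard basis of $\mathbb{F}^d$ and a lift of each cell give a basis of
this complex. If the complex is acyclic, its torsion $\Tor(W;\phi)$ is a
topological invariant up to factors $\pm\det\phi(\gamma)$. For fixed lifts it
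is unchanged by conjugating $\phi$, since acyclicity forces the Euler
characteristic of $W$ to vanish.

Let $E_K$ be the exterior of $K$, with group $\pi$, meridian $\mu$ and preferred
longitude $\lambda$. Let $\gamma\mapsto[\gamma]\in\Z$ be the abelianization,
with $[\mu]=1$, and put $\alpha(\gamma)=t^{[\gamma]}$. As in \cite{KL,Y}, the
\emph{twisted Alexander polynomial} of $\rho\colon\pi\to\SL$ is
\[
\TA(t)=\Tor(E_K;\alpha\otimes\rho)\in\C(t).
\]
It is defined up to factors $\pm t^{2k}$, so the limit $P(1)$ in \eqref{eq:PF},
if it exists, is defined up to sign.

The convention of \cite{Y} replaces $\rho$ and $\xi$ by their duals. This
affects nothing, because $\rho$ is self--dual and the dual of $\xi$ is its
complex conjugate.

\subsection{Character varieties}
Let $R$ and $X$ be the varieties of $\SL$-representations and of characters of
$\pi$, and let $I_\gamma(\chi_\sigma)=\tr\sigma(\gamma)$. A \emph{cocycle} at
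$\sigma\in R$ is a map $u\colon\pi\to\sll$ such that
$u(\gamma\delta)=u(\gamma)+\Ad_{\sigma(\gamma)}u(\delta)$. Cocycles modulo
coboundaries form $H^1(E_K;\sll)$. The following proposition is well known.

\begin{proposition}\label{prop:arc}
Let $\sigma\in R$ be irreducible, with $\sigma(\mu)\ne\pm\I$ and
$\dim H^1(E_K;\sll)\le1$. Then this dimension is $1$, and $X$ is a smooth curve
near $\chi_\sigma$. For every cocycle $u$ there is a holomorphic arc
$\sigma_z$ in $R$ with
\[
\sigma_z(\gamma)=\bigl(\I+z\,u(\gamma)+O(z^2)\bigr)\sigma(\gamma)
\qquad(\gamma\in\pi).
\]
\end{proposition}

\begin{proof}
By Weil~\cite{Weil}, differentiation of arcs extends to an embedding of the
Zariski tangent space of $R$ at $\sigma$ in the space of cocycles. The latter
has dimension $3+\dim H^1\le4$. By Thurston's bound
\cite[Proposition~3.2.1 and Corollary~1.5.3]{CS}, a component of $R$ has
dimension at least $4$ if it contains an irreducible representation that is
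non--central on $\pi_1(\partial E_K)$. Hence $\dim H^1=1$, and $R$ is smooth of
dimension $4$ at $\sigma$, with every cocycle as a tangent vector. Finally,
over irreducible characters $R\to X$ is a principal
$\mathrm{PSL}_2(\C)$-bundle, by Luna's slice theorem~\cite{Luna}.
\end{proof}

An irreducible $\sigma$ with $\tr\sigma(\mu)\neq\pm2$ is
\emph{$\lambda$-regular} if $H_1(E_K;\sll)$ has dimension $1$ and
$H_1(\lambda;\sll)$ surjects onto it. We only need the case
$\sigma(\lambda)=\pm\I$. Then $H^1(\lambda;\sll)=\sll$ by evaluation on
$\lambda$. Passing to dual spaces, we see that $\sigma$ is $\lambda$-regular if
and only if
\begin{equation}\label{eq:reg}
\dim H^1(E_K;\sll)=1\quad\text{and}\quad
u(\lambda)\ne0\ \text{ for some cocycle } u .
\end{equation}

\section{Main results}\label{sec:main}

Let $\hE$ be the double cover of $E_K$. Its group is
$\hpi=\{\gamma\in\pi\mid[\gamma]\text{ is even}\}$, its meridian is
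$\hmu=\mu^2$, and $\pi_1(\Sigma_2)$ is the quotient of $\hpi$ by the normal
closure of $\hmu$. We fix a non--trivial homomorphism
$\xi\colon\pi_1(\Sigma_2)\to\C^*$ and regard it also as a homomorphism on
$\hpi$. Since $H_1(\Sigma_2;\Z)$ is finite, $\xi^{-1}=\bar\xi$. Since a Seifert
surface lifts to $\hE$, we have $\xi(\lambda)=\xi(\hmu)=1$.

\subsection{Correspondence of representations}
We use the normalization of \cite[Section~3.1]{Y}; see also \cite{NY}. Put
\[
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\mh=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\me=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\mf=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]

\begin{definition}\label{def:reps}
The representations \emph{associated with} $\xi$ are irreducible metabelian
representations $\rho,\rho'\colon\pi\to\SL$ with the following properties. The
representation $\psi(\gamma)=i^{[\gamma]}\rho(\gamma)$ satisfies
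\begin{equation}\label{eq:psi}
\psi(\mu)=-S,\qquad
\psi(\gamma)=\diag\bigl(\xi(\gamma),\bar\xi(\gamma)\bigr)\quad(\gamma\in\hpi),
\end{equation}
and $\Ad\circ\rho'=(-1)^{[\,\cdot\,]}\oplus\psi$ in the basis $\mh,\me,\mf$ of
$\sll$.
\end{definition}

These are easy to write down, because $H_1(\Sigma_2;\Z)$ has odd order and
conjugation by $\mu$ acts on it as $-1$. Send $\mu$ to $J$ and
$\gamma\in\hpi$ to $(-1)^{[\gamma]/2}\diag(\eta(\gamma),\bar\eta(\gamma))$. The
choice $J=iS$, $\eta=\xi$ gives $\rho$. The choice $J=\me-\mf$, with $\eta$ the
character of $H_1(\Sigma_2;\Z)$ whose square is $\xi$, gives $\rho'$.

Two consequences of the definition will be used. First,
$\Ad\circ\rho'$ is trivial on $\hmu$ and $\lambda$, so $\rho'(\hmu)$ and
$\rho'(\lambda)$ are $\pm\I$. Second, $\Ad_{\rho'(\mu)}$ sends $\mh,\me,\mf$ to
$-\mh,-\mf,-\me$. So $\tr\rho'(\mu)=0$, and the vectors fixed by
$\Ad_{\rho'(\mu)}$ are the multiples of $\me-\mf$.

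\subsection{The slope of the branch knot}
From now on we assume that $C_*(\Sigma_2;\xi)$ is acyclic.

Triangulate $E_K$ so that $\mu$ and $\lambda$ are simple edge loops on the
boundary which meet only at the base point, and lift the triangulation to
$\hE$. Consider the rank one representation
\[
\xi_t(\gamma)=t^{[\gamma]}\xi(\gamma)\qquad(\gamma\in\hpi).
\]
Put $C_*=C_*(\hE;\xi)$. Having fixed lifts of the cells, we identify
$C_*(\hE;\xi_t)$ with $C_*\otimes\C(t)$. Its boundary operator $\partial_t$ is
a matrix of Laurent polynomials, and its value at $t=1$ is the boundary
operator $\partial$ of $C_*$.

The loops $\hmu$ and $\lambda$ cut the torus $\partial\hE$ into a square. The
lifts of $\hmu$, of $\lambda$ and of this square at the base point define
chains $m_t$, $\ell_t$ and $T_t$ with Laurent polynomial coordinates. We write
$m$, $\ell$, $T$ for their values at $t=1$. Reading off the four sides of the
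square, we get
\begin{equation}\label{eq:square}
\partial_tT_t=\bigl(1-\xi_t(\lambda)\bigr)m_t+\bigl(\xi_t(\hmu)-1\bigr)\ell_t
=(t^2-1)\,\ell_t .
\end{equation}
The manifold $\Sigma_2$ is obtained from $\hE$ by attaching a meridian disk $D$
and then a $3$-cell $B$. The boundary of $B$ consists of the square and two
copies of $D$, which cancel because $\xi(\lambda)=1$. Thus, for suitable lifts
and orientations,
\begin{equation}\label{eq:filling}
C_*(\Sigma_2;\xi)=C_*\oplus\C D\oplus\C B,\qquad
\partial D=m,\qquad \partial B=T .
\end{equation}

The chain $\ell$ is a cycle, so it bounds in \eqref{eq:filling}. Therefore there
is a number $\kappa\in\C$, the \emph{slope}, such that
\begin{equation}\label{eq:kappa}
\ell-\kappa m\in\partial C_2 .
\end{equation}
It is unique: if $m=\partial c$ with $c\in C_2$, then $D-c$ is a cycle of
\eqref{eq:filling} that does not bound.

A \emph{$\xi$-cocycle} is a map $b\colon\hpi\to\C$ with
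$b(\gamma\delta)=b(\gamma)+\xi(\gamma)b(\delta)$. Its class in
$H^1(\hE;\xi)$ is a linear form on $H_1(C_*)$, with values $b(\hmu)$ on $m$ and
$b(\lambda)$ on $\ell$. Hence
\begin{equation}\label{eq:pair}
b(\lambda)=\kappa\,b(\hmu)\qquad\text{for every $\xi$-cocycle } b .
\end{equation}

\subsection{The twisted Alexander polynomial}

\begin{proposition}\label{prop:P}
If $\kappa\ne0$, then $\TA$ is defined, the limit $P(1)$ exists and is real,
and
\[
|P(1)|=|\kappa|\,|\Tor(\Sigma_2;\xi)| .
\]
\end{proposition}

\begin{proof}
Let $\bb^3$ be the given basis of $C_3$. We use the acyclicity of
\eqref{eq:filling} in each degree in turn. The family $(\partial\bb^3,T)$ is
linearly independent; complete it by $\bb^2$ to a basis of $C_2$. Then
$(m,\partial\bb^2)$ is a basis of the $1$-cycles; complete it by $\bb^1$ to a
basis of $C_1$. Then $\partial\bb^1$ is a basis of $C_0$. For a $1$-chain $x$
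put
\[
\Phi_t(x)=
\frac{\det(x,\partial_t\bb^2,\bb^1)}
{\det(\partial_t\bb^3,T_t,\bb^2)\,\det(\partial_t\bb^1)} .
\]
The denominator is a Laurent polynomial that does not vanish at $t=1$.

The families $(\bb^3,B)$, $(D,\bb^2)$, $\bb^1$ are admissible for
\eqref{eq:filling}. So the definition \eqref{eq:tor} gives
\[
\Tor(\Sigma_2;\xi)=\pm\Phi_1(m).
\]
The linear form $\Phi_1$ vanishes on $\partial C_2$, because this space is
spanned by $\partial\bb^2$. By \eqref{eq:kappa},
\[
\Phi_1(\ell)=\kappa\,\Phi_1(m)\ne0 .
\]
In particular $\Phi_t(\ell_t)\neq0$. By \eqref{eq:square}, the families
$\bb^3$, $(T_t,\bb^2)$, $\bb^1$ are then admissible for $C_*(\hE;\xi_t)$, and
\[
\Tor(\hE;\xi_t)=\pm\Phi_t(\partial_tT_t)=\pm(t^2-1)\,\Phi_t(\ell_t).
\]
Therefore
\begin{equation}\label{eq:limit}
\lim_{t\to1}\frac{\Tor(\hE;\xi_t)}{t^2-1}=\pm\kappa\,\Tor(\Sigma_2;\xi).
\end{equation}

It remains to descend to $E_K$, which is an instance of Shapiro's lemma. Put
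$\psi_t(\gamma)=t^{[\gamma]}\psi(\gamma)=(it)^{[\gamma]}\rho(\gamma)$. By
\eqref{eq:psi}, the standard row vectors $v_1,v_2$ satisfy
\[
v_1\psi_t(\gamma)=\xi_t(\gamma)v_1\quad(\gamma\in\hpi),\qquad
v_1\psi_t(\mu)=-t\,v_2 .
\]
So $1\otimes c\mapsto v_1\otimes c$ is a chain map from $C_*(\hE;\xi_t)$ to
$C_*(E_K;\psi_t)$. Over a cell of $E_K$ with lift $\tilde c$ lie two cells of
$\hE$, with lifts $\tilde c$ and $\mu\tilde c$. They are sent to
$v_1\otimes\tilde c$ and $-t\,v_2\otimes\tilde c$. Hence the map is an
isomorphism, and
\[
\TA(it)=\Tor(E_K;\psi_t)=\Tor(\hE;\xi_t)
\]
up to a root of unity times a power of $t$. With \eqref{eq:limit}, this proves
the formula for $|P(1)|$. Finally $\bar\psi=S\psi S^{-1}$ by \eqref{eq:psi}, so
$\Tor(E_K;\psi_t)$ has real coefficients and $P(1)$ is real.
\end{proof}

\subsection{The rational function on the character variety}

\begin{lemma}\label{lem:cocycle}
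For every cocycle $u$ at $\rho'$ there is $\beta\in\C$ such that
\[
u(\hmu)=\beta\,(\me-\mf),\qquad u(\lambda)=\kappa\beta\,(\me-\mf).
\]
If $\beta\neq0$, then $\kappa$ is real.
\end{lemma}

\begin{proof}
Write $u=a\mh+b\me+c\mf$. By Definition~\ref{def:reps}, the restrictions of $b$
and $\bar c$ to $\hpi$ are $\xi$-cocycles. Let $\gamma$ be $\hmu$ or $\lambda$.
It commutes with $\mu$ and acts trivially on $\sll$, so
$u(\mu\gamma)=u(\gamma\mu)$ says that $\Ad_{\rho'(\mu)}$ fixes $u(\gamma)$.
Hence $u(\gamma)=b(\gamma)(\me-\mf)$ and $c(\gamma)=-b(\gamma)$. Put
$\beta=b(\hmu)$. Applying \eqref{eq:pair} to $b$ gives $b(\lambda)=\kappa\beta$.
Applying it to $\bar c$ gives $\bar\kappa\bar\beta=\kappa\bar\beta$.
\end{proof}

\begin{proposition}\label{prop:F}
If $\rho'$ is $\lambda$-regular, then $\kappa$ is real and non--zero, $F$ is
regular at $\chi_{\rho'}$, and $F(\chi_{\rho'})=\kappa^{-2}$.
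\end{proposition}

\begin{proof}
By \eqref{eq:reg} there is a cocycle $u$ with $u(\lambda)\ne0$. By
Lemma~\ref{lem:cocycle}, $\kappa$ is real and non--zero, and the numbers
$d_\gamma=\det u(\gamma)$ satisfy $d_\lambda=\kappa^2d_{\hmu}\ne0$.

Let $\sigma_z$ be an arc through $\rho'$ with derivative $u$, given by
Proposition~\ref{prop:arc}. For $\gamma=\hmu$ or $\lambda$ we have
$\pm\sigma_z(\gamma)=\I+z\,u(\gamma)+O(z^2)$. Since $\tr A=2-\det(A-\I)$ for
$A\in\SL$, it follows that $\pm I_\gamma=2-d_\gamma z^2+O(z^3)$ along the arc.
Thus $I_{\hmu}$ and $I_\lambda$ are not constant, and
\[
I_\gamma^2-4=-4d_\gamma z^2+O(z^3),\qquad
\left(\frac{dI_\gamma}{dz}\right)^2=4d_\gamma^2z^2+O(z^3).
\]
As $z\to0$, the function $F$ therefore tends to
\[
\frac{d_\lambda}{d_{\hmu}}\cdot\frac{d_{\hmu}^2}{d_\lambda^2}=\kappa^{-2}.
\]
This is the value of $F$ at $\chi_{\rho'}$, because $X$ is a smooth curve there.
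\end{proof}

\subsection{Main theorem}

\begin{theorem}[{Yamaguchi \cite[Section~3.5]{Y}}]\label{thm:main}
Let $K$ be a knot in $S^3$, let $\xi\colon\pi_1(\Sigma_2)\to\C^*$ be a
non--trivial homomorphism, and let $\rho,\rho'$ be associated with $\xi$. If
$H_*(\Sigma_2;\C_\xi)=0$ and $\rho'$ is $\lambda$-regular, then
\[
|\Tor(\Sigma_2;\xi)|^2=
\left(\lim_{t\to1}\frac{\TA(it)}{t^2-1}\right)^2
\left.\frac{I_\lambda^2-4}{I_{\hmu}^2-4}
\left(\frac{dI_{\hmu}}{dI_\lambda}\right)^2\right|_{\chi=\chi_{\rho'}},
\]
and both factors on the right are positive real numbers.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:F}, $\kappa$ is real and non--zero, and the second
factor is $\kappa^{-2}$. By Proposition~\ref{prop:P}, the first factor is
$\kappa^2|\Tor(\Sigma_2;\xi)|^2$.
\end{proof}

\begin{remark}
The statement in \cite{Y} carries an undetermined sign. If $\TA$ is normalized
only up to $\pm t^k$, as it is there, then $P(1)^2$ is defined only up to sign,
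and we recover exactly that statement. The proof applies without change to
knots in integral homology spheres.
\end{remark}

\section{Application to two--bridge knots}\label{sec:app}

Nothing in this section is needed for Theorem~\ref{thm:main}. We show that the
slope also decides whether the theorem applies, and then we compute it.

\subsection{A criterion for regularity}
The dimension count in the next proof is in the spirit of
\cite[Lemma~A.2]{BB} and \cite[Theorem~2]{BF}.

\begin{proposition}\label{prop:criterion}
Suppose that $H_*(\Sigma_2;\C_\xi)=0$. Then $\rho'$ is $\lambda$-regular if and
only if $\kappa\ne0$.
\end{proposition}

\begin{proof}
Let $u$ be a cocycle at $\rho'$ with $u(\hmu)=0$. Its restriction to $\hpi$
descends to $\pi_1(\Sigma_2)$, which acts on $\sll$ by
$1\oplus\xi\oplus\bar\xi$. The first cohomology of $\Sigma_2$ vanishes for each
summand, so $u|_{\hpi}$ is a coboundary. Then so is $u$, since restriction to a
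subgroup of finite index is injective on cohomology over $\C$.

Thus $u\mapsto\beta$ of Lemma~\ref{lem:cocycle} embeds $H^1(E_K;\sll)$ in $\C$.
By Proposition~\ref{prop:arc} it is an isomorphism. As
$u(\lambda)=\kappa\beta(\me-\mf)$, condition \eqref{eq:reg} holds exactly when
$\kappa\ne0$.
\end{proof}

\subsection{The slope of a two--bridge knot}
Let $K$ be the two--bridge knot of type $(p,q)$, where $p>1$ and $q$ are odd and
coprime. Put $\varepsilon_j=(-1)^{\lfloor jq/p\rfloor}$ for $0<j<p$, so that
$\varepsilon_{p-j}=\varepsilon_j$, and put $s=\sum_j\varepsilon_j$. We use the
standard presentation (see \cite[Chapter~12]{BZ} and \cite[Section~2]{BC})
\[
\pi=\langle x,y\mid wx=yw\rangle,\qquad \mu=x,\qquad
\lambda=\overleftarrow{w}\,w\,x^{-2s},
\]
where
\[
w=x^{\varepsilon_1}y^{\varepsilon_2}\cdots y^{\varepsilon_{p-1}},\qquad
\overleftarrow{w}=y^{\varepsilon_1}x^{\varepsilon_2}\cdots x^{\varepsilon_{p-1}} .
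\]
The cover $\Sigma_2$ is a lens space, whose group has order $p$ and is generated
by $yx^{-1}$. A non--trivial $\xi$ is therefore given by
$\xi(yx^{-1})=\omega^2$, for a unique $p$-th root of unity $\omega\ne1$.

\begin{theorem}\label{thm:twobridge}
For every two--bridge knot and every non--trivial $\xi$, the hypotheses of
Theorem~\ref{thm:main} hold, and $F(\chi_{\rho'})=\kappa^{-2}$ with
\[
\kappa=\sum_{j=1}^{p-1}\varepsilon_j(\omega^j-1).
\]
\end{theorem}

\begin{proof}
The group $\pi_1(\Sigma_2)$ acts trivially on the homology of its universal
cover $S^3$, so $H_*(\Sigma_2;\C_\xi)=0$. To compute $\kappa$, let $x$ and $y$
act on $\C$ by glide reflections:
\[
x^{\pm1}(z)=\bar z\pm1,\qquad y^{\pm1}(z)=\omega^2\bar z\pm\omega .
\]
For $\varepsilon,\varepsilon'\in\{\pm1\}$ we have
\[
x^{\varepsilon}y^{\varepsilon'}(z)=\omega^{-2}z+\varepsilon+\varepsilon'\omega^{-1},
\qquad
y^{\varepsilon}x^{\varepsilon'}(z)=\omega^{2}z+\varepsilon\omega+\varepsilon'\omega^{2}.
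\]
The number $G=\sum_j\varepsilon_j\omega^j=\sum_j\varepsilon_j\omega^{-j}$ is
real, and composing these maps gives
\[
w(z)=\omega(z+G),\qquad \overleftarrow{w}(z)=\omega^{-1}z+G .
\]
Both $wx$ and $yw$ send $z$ to $\omega(\bar z+G+1)$, so we have defined an
action of $\pi$. The linear part of $x^2$ is $1$ and that of $yx^{-1}$ is
$\omega^2$. Hence $\gamma\in\hpi$ acts by $z\mapsto\xi(\gamma)z+b(\gamma)$, and
$b$ is a $\xi$-cocycle. We find $b(\hmu)=2$ and $b(\lambda)=2G-2s$, so
\eqref{eq:pair} gives $\kappa=G-s$, as claimed.

Modulo $2\Z[\omega]$ the signs $\varepsilon_j$ disappear, and
\[
\kappa\equiv\sum_{j=1}^{p-1}(\omega^j-1)=-p .
\]
Since $p/2$ is not an algebraic integer, $\kappa\ne0$. Now apply
Propositions~\ref{prop:criterion} and~\ref{prop:F}.
\end{proof}

\begin{remark}
In \cite[Section~4]{Y}, torus knots and hyperbolic knots are treated
separately, and regularity for the latter is approached through Property~L.
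Theorem~\ref{thm:twobridge} covers both cases at once. A similar reduction
modulo $2$, for parabolic representations, appears in
\cite[Proposition~2.1]{BC}.
\end{remark}

We end with two checks. For the $(2,p)$-torus knot all $\varepsilon_j$ equal
$1$, so $\kappa=-p$ and $F(\chi_{\rho'})=1/p^2$. For the figure eight knot,
$(p,q)=(5,3)$ and $\kappa=\omega-\omega^2-\omega^3+\omega^4=\pm\sqrt5$, so
$F(\chi_{\rho'})=1/5$. Both values agree with those obtained in \cite{Y} from
explicit descriptions of the character varieties.

\end{document}
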